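\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ssec}{\subsection*}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}

\begin{document}

\title{Central elements of generic supermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero there are two series of verbally prime algebras
besides the matrix algebras, $M_n(E)$ and $M_{a,b}$. Berele asked whether
the center of the algebra of $d$ generic matrices of these types contains
non-scalar elements. We answer this question for all sizes and all
$d\ge 2$. For $M_{a,b}$ the answer is always yes. For $M_n(E)$ with
$n\ge 2$ it is yes exactly when $(d-1)n$ is even.

In all cases we find the exact nilpotency indices of the radical of the
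generic algebra and of the radical of its center. We also determine all
varieties whose relatively free algebras of finite rank have only
constants as central elements modulo the radical.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Problem formulation}
Let $K$ be a field of characteristic $0$, and let
$E=E_{\bar0}\oplus E_{\bar1}$ be the Grassmann algebra on countably many
generators. In Kemer's theory of polynomial identities \cite{K} the
algebras $M_n(K)$ have two companions:

1) the algebra $M_n(E)$ of all $n\times n$ matrices over $E$;

2) the algebra $M_{a,b}\subset M_{a+b}(E)$, $a\ge b\ge1$, of matrices with
even entries in the diagonal blocks of sizes $a$ and $b$ and odd entries
elsewhere.

Let $R$ be one of these algebras and let $d\ge2$. Denote by $U=U_d(R)$ the
quotient of $F=K\langle x_1,\dots,x_d\rangle$ by the identities of $R$.
This is the algebra generated by $d$ generic matrices of the
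corresponding type \cite{B}. Let $J$ be its Jacobson radical, $Z$ its
center, and $N=Z\cap J$.

Call $f\in F$ a \emph{central polynomial} of $R$ if all its values on $R$
are central, that is, are scalar matrices with even entries. Every central
polynomial gives an element of $Z$. For ordinary generic matrices the
converse holds too. For supermatrices the converse is not automatic,
because an element of $Z$ has to commute with the $d$ given generic
matrices only. Berele \cite{B} asked whether $Z$ contains non-scalar
elements. We study this question together with the related problem of the
sizes of $N$ and $J$.

\ssec{Related results}
Central polynomials of $M_n(K)$ were found by Formanek \cite{F} and by
Razmyslov. For central polynomials of supermatrices, with no restriction
on the number of variables, see Razmyslov's book \cite{R}. The algebras
$U_d(R)$ were studied by Berele \cite{B}, and the nilpotency index of the
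radical of a relatively free algebra by Domokos and Popov \cite{DP}.

The closest work is that of Koshlukov and de Mello \cite{KM}. They
described $Z$ for $R=M_{1,1}$ and $d=2$, showed that in this case $N$ is
an ideal of the whole algebra $U$, and found non-scalar central elements.
We know of no earlier answer to Berele's question for larger matrices.

\ssec{Our result}
Everything is governed by one number, the number of odd parameters of a
generic $d$-tuple up to conjugation:
$$
\nu=(d-1)n^2+1\quad\text{for }M_n(E),\qquad
\nu=2(d-1)ab\quad\text{for }M_{a,b}.
$$

\begin{ThA}
Let $d\ge2$.

$1)$ The center $Z$ contains an element which is not a central polynomial
of $R$ if and only if either $R=M_{a,b}$, or $R=M_n(E)$ and $(d-1)n$ is
even. For $R\ne E$ these elements are precisely the non-scalar matrices
in $Z$.

$2)$ We have $Z=K\oplus N$, and $N^k\ne0$ if and only if $2k\le\nu$. The
algebra $Z$ is not Noetherian.

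$3)$ For $R=M_{a,b}$ we have $J^k\neq0$ if and only if $k\le\nu$. For
$R=M_n(E)$ we have $J^k\ne0$ if and only if $2k\le\nu$.
\end{ThA}

In particular $Z\ne K$ in all cases. We do not claim the decomposition
$Z=K\oplus N$ for these two series as new, cf.\ \cite{B}, \cite{KM}. We
obtain it from a criterion valid in every variety. Let $P(p,q)$ be the
algebra of block upper triangular matrices over $K$ with diagonal blocks
of sizes $p$ and $q$. Let $G$ be the Grassmann algebra on two generators
$e_1,e_2$.

\begin{ThB}
Let $\mathcal V$ be the variety generated by a nonzero unital PI-algebra,
and let $n$ be the largest integer with $M_n(K)\in\mathcal V$. For each
$d\ge2$ the following are equivalent.

$(i)$ Every central element of the unital relatively free algebra
$U_d(\mathcal V)$ is a constant modulo the radical.

$(ii)$ $\mathcal V$ contains $P(n,1)$, $P(1,n)$ or $M_n(G)$.
\end{ThB}

In \S1 we conjugate the generic matrices to a form with exactly $\nu$ odd
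variables. In \S2 we record two facts about $1\times1$ matrices. In \S3 we
extend Formanek's construction so as to produce enough central
polynomials of the least possible order in the odd variables. The theorems
are proved in \S4, and \S5 gives examples.

\section*{\S1. Background}

\ssec{1.0}
Relatively free algebras, their centers and radicals, and the spaces of
central polynomials are compatible with extension of the ground field. We
therefore assume that $K$ is algebraically closed. The size of the
matrices in $R$ is denoted by $m$, so $m=n$ or $m=a+b$. The $E_{ij}$ are
the matrix units. The \emph{body} of a matrix over a supercommutative
algebra is its image modulo the ideal generated by the odd elements.

\ssec{1.1}
We use the following known results.

(a) (Berezin \cite{Be}; Shander \cite[1.3]{Sh}.) If the body of $A\in R$
has $m$ distinct eigenvalues, then $A$ is conjugate to a diagonal matrix
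by an invertible element of $R$.

(b) (Amitsur--Levitzki, see \cite{D}.) The standard polynomial
$$
s_{2n}=\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(2n)}
$$
is an identity of $M_n(K)$.

(c) (See \cite{D}.) The identities of a unital algebra follow from its
proper multilinear identities, that is, from those which are linear
combinations of products of commutators.

(d) (Kemer \cite{K}; see also \cite{AKK}.) A finitely generated PI-algebra
over $K$ has the same identities as some finite dimensional algebra over
an extension field of $K$.

(e) (Amitsur; Razmyslov--Kemer--Braun, see \cite{D}.) In the notation of
Theorem B, the radical of $U_d(\mathcal V)$ consists of the identities of
$M_n(K)$, and it is nilpotent.

\ssec{1.2. Reduced generic matrices}
We define matrices $X_1,\dots,X_d$, where
$X_1=\diag(\lambda_1,\dots,\lambda_m)$, as follows.

For $R=M_{a,b}$ the $\lambda_i=t_i$ are even variables. The entries of
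$X_2,\dots,X_d$ are further independent variables, even in the diagonal
blocks and odd outside them.

For $R=M_n(E)$ put
$$
\lambda_i=t_i+\alpha_i,\qquad
(X_s)_{ij}=y^s_{ij}+\theta^s_{ij}\quad(s\ge2).
$$
Here the $t$, $y$ are independent even variables and the $\alpha$,
$\theta$ are independent odd variables, with one exception: for $s=2$ and
$j=i+1$ we set $y^s_{ij}=1$ and $\theta^s_{ij}=0$.

Let $\Lambda$ be the free supercommutative algebra on these variables. In
both cases there are exactly $\nu$ odd variables. We write
$\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^\nu$ for the grading by the
degree in them, and $z^{(k)}$ for the component of $z$ of degree $k$. Let
$L$ be the field of fractions of $\Lambda^0$. All $L$-spans are taken in
$\Lambda_L=L\otimes_{\Lambda^0}\Lambda$ or in matrices over it.

\begin{Lemma}
A polynomial $f\in F$ is an identity of $R$ if and only if $f(X)=0$. It
is a central polynomial of $R$ if and only if $f(X)$ is an even scalar
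matrix.
\end{Lemma}

\begin{proof}
The parity preserving homomorphisms $\Lambda\to E$ separate the elements
of $\Lambda$ and send $X$ to $d$-tuples in $R$. This proves necessity.

Call $A\in R^d$ good if the body of $A_1$ has distinct eigenvalues and, in
the case of $M_n(E)$, all entries of the body of $A_2$ in an eigenbasis
are nonzero. The bodies of good tuples form a nonempty Zariski open cone.

By 1.1(a), a good tuple is conjugate to one with $A_1$ diagonal. In the
case of $M_n(E)$ the entries of $A_2$ are then invertible. Put $h_1=1$,
$h_{i+1}=h_i(A_2)_{i,i+1}$ and $h=\diag(h_1,\dots,h_n)$. Then $hA_1h^{-1}$
is diagonal and $(hA_2h^{-1})_{i,i+1}=1$. So in both cases every good tuple
is conjugate to a specialization of $X$.

Thus, if $f(X)$ is zero or an even scalar matrix, so is $f(A)$ for every
good $A$. Now let $A$ be arbitrary and let $A'$ be good. The tuple $A+sA'$
is good for all but finitely many $s\in K$, and $f(A+sA')$ is a polynomial
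in $s$. Hence the conclusion holds for $s=0$ too.
\end{proof}

\ssec{1.3}
From now on we identify $U$ with the algebra generated by
$X_1,\dots,X_d$. The elements of $U$ with zero body form a nilpotent
ideal. By the same density argument they are the identities of $M_n(K)$,
respectively of $M_a(K)$. This ideal is therefore $J$, and the largest
matrix algebra in the variety of $R$ is $M_n(K)$, respectively $M_a(K)$.

\section*{\S2. Matrices of size $1\times1$}

\ssec{2.1}
Write $z_{\bar1}$ for the odd part of $z\in\Lambda$. Then
$$
[z,w]=2z_{\bar1}w_{\bar1}. \eqno{(2.1)}
$$
So commutators are even, and the odd part of a product does not change
under a cyclic permutation of the factors.

\ssec{2.2}
The eigenvalues $t_i+\alpha_i$ are not central. The next lemma shows that
their coincidence can still be detected by commutative polynomials.

\begin{Lemma}
Let $\mu_1,\dots,\mu_l,z_1,\dots,z_{l-1}\in\Lambda$, and suppose
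$\mu_p=\mu_q$ for some $p\ne q$. If
$Q=\sum_k c_k u_1^{k_1}\cdots u_l^{k_l}\in K[u_1,\dots,u_l]$ is divisible
by $(u_p-u_q)^2$, then
$$
\sum_k c_k\,\mu_1^{k_1}z_1\mu_2^{k_2}\cdots z_{l-1}\mu_l^{k_l}=0 .
$$
\end{Lemma}

\begin{proof}
Write $\mu_p=t+\alpha$ with $t$ even and $\alpha$ odd. Since $t$ is
central, we may expand $Q$ in powers of $u_p-t$ and $u_q-t$ and then
replace each of these differences by $\alpha$. Every term contains
$\alpha$ at least twice, and $\alpha z\alpha=0$ for all $z\in\Lambda$.
\end{proof}

\section*{\S3. Polynomials attached to closed walks}

\ssec{3.1}
A \emph{walk} consists of vertices $v_1,\dots,v_l\in\{1,\dots,m\}$ and
labels $s_1,\dots,s_l\in\{0,2,3,\dots,d\}$, with indices taken modulo $l$.
Its $p$-th step goes from $v_p$ to $v_{p+1}$ and has label $s_p$. We
require that the steps with label $0$ be loops, and that there be exactly
one such loop at each vertex $v\in\{1,\dots,m\}$. Let $p(v)$ be the index
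of this loop. We put $x_0=1$ and $X_0=1$.

Following Formanek \cite{F}, we record the exponents of $x_1$ by commuting
variables. Put
$$
D(u)=\prod_{p=1}^{l}\ \prod_{v\ne v_p}(u_p-u_{p(v)})^2,\qquad
\Delta(T_1,\dots,T_m)=D(T_{v_1},\dots,T_{v_l}).
$$
Clearly $\Delta\ne0$. Given $P\in K[T_1,\dots,T_m]$, write
$$
D(u)P(u_{p(1)},\dots,u_{p(m)})=\sum_k c_k u_1^{k_1}\cdots u_l^{k_l}.
$$
For a vertex $v$, cut the walk at the loop with index $p=p(v)$ and define
$$
f_v=\sum_k c_k\,x_1^{k_{p+1}}x_{s_{p+1}}x_1^{k_{p+2}}x_{s_{p+2}}\cdots
x_{s_{p-1}}x_1^{k_p}\in F .
$$
For $\pi\in S_m$ put
$$
z_{\pi,v}=\sum_k c_k\prod_{q=p(v)+1}^{p(v)+l}
\Bigl(\lambda_{\pi(v_q)}^{k_q}\,(X_{s_q})_{\pi(v_q),\pi(v_{q+1})}\Bigr),
\eqno{(3.1)}
$$
where the product is taken in the order of increasing $q$. A change of $v$
only permutes the factors of each product cyclically.

\begin{Lemma}
$f_v(X)=\sum_{\pi\in S_m}z_{\pi,v}E_{\pi(v),\pi(v)}$.
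\end{Lemma}

\begin{proof}
Expand the matrix products, and let $i_q$ be the index carried by the
diagonal factor $X_1^{k_q}$. By Lemma 2.2, the sequence $(i_1,\dots,i_l)$
contributes zero unless $i_q\ne i_{p(w)}$ whenever $w\ne v_q$. Taking
$q=p(w')$ in this condition, we see that $\pi(w)=i_{p(w)}$ is injective,
and so is a permutation. The same condition then forces $i_q=\pi(v_q)$ for
every $q$. The contribution of this sequence is the term stated.
\end{proof}

\ssec{3.2}
By varying $P$ we can separate the terms of such sums. Write
$t_\pi=(t_{\pi(1)},\dots,t_{\pi(m)})$ and
$\partial_v=\partial/\partial T_v$.

\begin{Lemma}
Let $P$ run over a nonzero ideal $\mathfrak a\subset K[T_1,\dots,T_m]$.
Then the vectors
$$
\bigl((\Delta P)(t_\pi),\ \partial_1(\Delta P)(t_\pi),\ \dots,\
\partial_m(\Delta P)(t_\pi)\bigr)_{\pi\in S_m}
$$
span $L^{(m+1)\,m!}$ over $L$.
\end{Lemma}

\begin{proof}
The $t_\pi$ are distinct points of $L^m$, and no nonzero polynomial over
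$K$ vanishes at any of them. So the ideal $L\cdot\Delta\mathfrak a$ of
$L[T]$ is coprime to their maximal ideals $\mathfrak m_\pi$. By the
Chinese remainder theorem it maps onto $\prod_\pi L[T]/\mathfrak m_\pi^2$.
\end{proof}

In 3.3 and 3.4, the polynomial $P$ runs over any fixed nonzero ideal
$\mathfrak a$.

\ssec{3.3. The case of $M_{a,b}$}
The signs produced by rotating (3.1) depend on $\pi$. We remove the
unwanted permutations by repeating steps, using the fact that the square
of an odd entry is zero.

\begin{Proposition}
Let $\theta$ be an odd variable from an upper right block and $\theta'$
one from a lower left block. There are families $c_P,h_P\in J$ such that

$1)$ each $c_P$ is a scalar matrix with entries in $\Lambda^2$, and the
$L$-span of the $c_P$ contains $\theta\theta'\cdot1$;

$2)$ each $h_P$ has the form $\diag(\gamma_1 1_a,\gamma_2 1_b)$ with
$\gamma_1,\gamma_2\in\Lambda^2$, and the $L$-span of the $h_P$ contains
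$\theta\theta'\diag(1_a,0)$.
\end{Proposition}

\begin{proof}
Let $\theta=(X_s)_{ij}$ and $\theta'=(X_{s'})_{j'i'}$, where $i,i'\le a$
and $j,j'>a$. Choose a walk made of four parts: a path from $i'$ to $i$
inside the block $\{1,\dots,a\}$; the step $i\to j$ with label $s$; a path
from $j$ to $j'$ inside the block $\{a+1,\dots,m\}$; and the step
$j'\to i'$ with label $s'$. Choose the two paths so that, whenever $v$ and
$v+1$ lie in one block, the step $v\to v+1$ with label $2$ occurs at least
twice.

Suppose $\pi$ does not preserve the partition into two blocks. Then it
sends some $v$ and $v+1$ from one block to different blocks. The products
in (3.1) contain an odd variable twice, so $z_{\pi,v'}=0$ for all $v'$.

For every other $\pi$, exactly two of the matrix entries in (3.1) are odd.
Let $\mu_\pi\in\Lambda^2$ be the product of all the entries, starting from
the first path. Then
$$
z_{\pi,v}=
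\begin{cases}
\phantom{-}(\Delta P)(t_\pi)\,\mu_\pi&\text{if }v\le a,\\
-(\Delta P)(t_\pi)\,\mu_\pi&\text{if }v>a.
\end{cases}
$$
Let $\gamma_1$ be the sum of the $(\Delta P)(t_\pi)\mu_\pi$ over the $\pi$
preserving each block. Let $\gamma_2$ be the same sum over the $\pi$
interchanging the blocks; it is empty if $a>b$. By Lemma 3.1,
\begin{align*}
h_P&:=\sum_{v\le a}f_v(X)=\diag(\gamma_11_a,\gamma_21_b),\\
c_P&:=\sum_{v\le a}f_v(X)-\sum_{v>a}f_v(X)=(\gamma_1+\gamma_2)\cdot 1 .
\end{align*}
These matrices have zero body, so they lie in $J$. By Lemma 3.2, an
$L$-linear combination isolates the term $\pi=\mathrm{id}$. Finally,
$\mu_{\mathrm{id}}$ is $\theta\theta'$ times a monomial in the even
variables.
\end{proof}

\ssec{3.4. The case of $M_n(E)$}
For any walk and any $P$ put $g=\sum_v f_v(X)$. By Lemma 3.1 this is a
diagonal matrix, with $g_{ii}=\sum_\pi z_{\pi,\pi^{-1}(i)}$. By (3.1) its
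diagonal entries differ from each other by sums of commutators. Hence they
have a common odd part, which we denote by $\omega(g)$. For two such
elements (2.1) gives
$$
[g,g']=2\,\omega(g)\,\omega(g')\cdot1\in N. \eqno{(3.2)}
$$

\begin{Proposition}
There are elements $g_1,\dots,g_\nu$ of this form such that the linear
parts of the $\omega_r=\omega(g_r)$ form a basis of the $L$-span of the
odd variables.
\end{Proposition}

\begin{proof}
Let $y_\pi\ne0$ be the product of the even parts of the matrix entries in
(3.1). Let $\ell_\pi$ be the sum of the ratios $\theta^s_{ij}/y^s_{ij}$
over the same entries, omitting the steps with label $0$. Extracting the
terms of degree one from (3.1), we get
$$
\omega(g)^{(1)}=\sum_{\pi\in S_n}y_\pi\Bigl((\Delta P)(t_\pi)\,\ell_\pi+
\sum_v\partial_v(\Delta P)(t_\pi)\,\alpha_{\pi(v)}\Bigr).
$$
Let $W$ be the $L$-span of all the $\omega(g)^{(1)}$. By Lemma 3.2, $W$
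contains every $\alpha_v$, and it contains $\ell_{\mathrm{id}}$ for every
walk.

Any closed path with nonzero labels can be inserted into a walk.
Subtracting the forms $\ell_{\mathrm{id}}$ of the two walks, we see that
$W$ contains the sum of the $\theta^s_{ij}/y^s_{ij}$ along any such path.

If $j\le i$, close the step $i\to j$ with label $s$ by the path
$j\to j+1\to\dots\to i$ with labels $2$. The entries along this path have
no odd parts, so $\theta^s_{ij}\in W$. If $j>i$, close the step by a step
$j\to i$ and use the case just treated. Thus $W$ contains all the odd
variables.
\end{proof}

The $\omega_r$ are odd and their linear parts form a basis. So they are
free generators of the Grassmann algebra $\Lambda_L$ over $L$. In
particular,
$$
\omega_1\omega_2\cdots\omega_\nu\ne0. \eqno{(3.3)}
$$

\section*{\S4. Description of the center}

\ssec{4.1}
We first find all matrices commuting with $X_1,\dots,X_d$.

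\begin{Lemma}
$1)$ For $R=M_{a,b}$, an element of $U$ is central if and only if it has
the form $\diag(\kappa_11_a,\kappa_21_b)$ with
$\kappa_1-\kappa_2\in\Lambda^\nu$.

$2)$ For $R=M_n(E)$, an element of $U$ is central if and only if it has
the form $\kappa\cdot1$ with $\kappa_{\bar1}\in\Lambda^\nu$.
\end{Lemma}

\begin{proof}
Sufficiency is clear, since $\Lambda^\nu$ annihilates every odd variable.
Let $c$ be central.

1) Since $c$ commutes with $X_1$, it is diagonal. Its diagonal entries are
even and satisfy $(c_{ii}-c_{jj})(X_s)_{ij}=0$. So they are equal within
each block, and the difference of the two values annihilates all the odd
variables. It therefore lies in $\Lambda^\nu$.

2) Subtract from $c$ the scalar matrix given by the even part of $c_{11}$.
The difference $c'$ still commutes with all the $X_s$. Suppose $c'\ne0$,
and let $c'^{(k)}$ be its lowest nonzero component. This component
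commutes with the bodies of $X_1$ and $X_2$, so it equals $\rho\cdot1$ for
some $\rho\in\Lambda^k$. Since $c'_{11}$ is odd, $k$ is odd.

In degree $k+1$ the equation $[c',X_s]=0$ reads
$$
2\rho X_s^{(1)}=[X_s^{(0)},c'^{(k+1)}]. \eqno{(4.1)}
$$
For $s=1$ the left side is diagonal, so $c'^{(k+1)}$ is diagonal. For
$s=2$ the entries $(i,i+1)$ of the left side vanish, so $c'^{(k+1)}$ is
scalar. Then the right side of (4.1) vanishes for every $s$. Hence $\rho$
annihilates all the odd variables, $k=\nu$, and $c'=\rho\cdot1$.
\end{proof}

\ssec{4.2. Proof of Theorem A, 1)}
Let $R=M_{a,b}$ and $r=\nu/2$. Group the odd variables into $r$ pairs
$(\theta,\theta')$ as in Proposition 3.3. Consider the products
$c_{P_1}\cdots c_{P_{r-1}}h_{P_r}$ with one factor for each pair. Their
entries lie in $\Lambda^\nu$, so they are central by Lemma 4.1. Their
$L$-span contains $\diag(1_a,0)$ times the product of all the odd
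variables. So one of them is not scalar, and by Lemma 1.2 it is not a
central polynomial of $R$.

Let $R=M_n(E)$. Observe that $\nu$ is odd if and only if $(d-1)n$ is even.
If $\nu$ is even, then $\Lambda^\nu$ has no nonzero odd elements. By
Lemmas 4.1 and 1.2, every element of $Z$ is then a central polynomial
of $R$.

Suppose $\nu$ is odd, and put $z=\omega_1\cdots\omega_{\nu-1}$. By (3.2)
we have $z\cdot1\in U$. The ideal of $\Lambda_L$ generated by
$\omega_1,\dots,\omega_{\nu-1}$ is annihilated by $z$, and the quotient by
this ideal is commutative. Hence $z$ annihilates all commutators, and
$$
zg_\nu=z\,(g_\nu)_{11}\cdot 1 .
$$
The odd part of this scalar is $\omega_1\cdots\omega_\nu$, a nonzero
element of $\Lambda^\nu$. By Lemmas 4.1 and 1.2, $zg_\nu$ lies in $Z$ and
is not a central polynomial of $R$.

It remains to translate this to the unreduced generic matrices, all of
whose entries are independent. A polynomial is a scalar matrix there
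exactly when all its values on $R$ are scalar. A scalar matrix in
$M_{a,b}$ is even. In $M_n(E)$ with $n\ge2$, the set of values is stable
under conjugation by $1+eE_{12}$ for every odd $e$. If
$\kappa_{\bar1}\ne0$, a suitable such conjugation makes $\kappa\cdot1$
non-scalar. So for $R\ne E$ the scalar generic matrices are precisely the
central polynomials of $R$. \qed

\ssec{4.3. Proof of Theorem A, 2) and 3)}
The algebra $M_n(E)$ contains $M_n(G)$. The algebra $M_{a,b}$ contains a
copy of $P(a,1)$, spanned by $M_a(K)$, $E_{a+1,a+1}$ and the
$eE_{i,a+1}$ for $i\le a$, where $e$ is a generator of $E$. So
$Z=K\oplus N$ follows from 1.3 and Theorem B, which is proved in 4.4
and 4.5.

Let $R=M_n(E)$. The algebra $\Lambda/\Lambda^{\ge2}$ is commutative, and
$J$ consists of identities of $M_n(K)$. Hence
$J\subset M_n(\Lambda^{\ge2})$, and $N^k=J^k=0$ for $2k>\nu$. For
$2k\le\nu$ the element $[g_1,g_2]\cdots[g_{2k-1},g_{2k}]$ of $N^k$ is
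nonzero by (3.2) and (3.3).

Let $R=M_{a,b}$. By Lemma 4.1 the elements of $N$ are diagonal. Their
entries are even and have zero body, so they lie in $\Lambda^{\ge2}$. Thus
$N^k=0$ for $2k>\nu$. By Proposition 3.3, the $L$-span of $N^{\nu/2}$
contains the product of all the odd variables, so $N^{\nu/2}\ne0$.

Clearly $J^{\nu+1}=0$. To see that $J^\nu\neq0$, consider the $L$-spans
$LU$ and $LJ$. The algebra $LU$ contains the $E_{ii}$, which are
polynomials in $X_1$ over $L$. So it contains all the $(X_s)_{ij}E_{ij}$.
Hence it contains the matrix units of both diagonal blocks, as well as
$\theta E_{a,a+1}$ and $\theta'E_{a+1,1}$ for all $\theta,\theta'$ as in
Proposition 3.3. By 1.1(b), the values of $s_{2a}$ on $LU$ lie in the
ideal $LJ$. The usual staircase substitutions give
\begin{align*}
s_{2a}(E_{11},E_{12},E_{22},\dots,E_{aa},\theta E_{a,a+1})
&=\theta E_{1,a+1},\\
s_{2a}(\theta'E_{a+1,1},E_{11},E_{12},E_{22},\dots,E_{aa})
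&=\theta'E_{a+1,a}.
\end{align*}
So $LJ$ contains all $\nu$ matrices $\theta E_{1,a+1}$ and
$\theta'E_{a+1,1}$. Their product, with the two kinds alternating, is
nonzero. Hence $J^\nu\ne0$.

Finally, take $\mathfrak a=(T_1^k)$ in \S3. In both cases we get a nonzero
element of $N$ all of whose monomials have degree at least $k$. Since $U$
is graded and $k$ is arbitrary, $N$ is infinite dimensional. A Noetherian
algebra with a nilpotent ideal of codimension one is finite dimensional.
So $Z$ is not Noetherian. \qed

\ssec{4.4. Proof of Theorem B: $(ii)$ implies $(i)$}
Let $c\in F$ be central in $U_d(\mathcal V)$. The tuples generating
$M_n(K)$ are dense in $M_n(K)^d$. Hence $c(A)=\gamma(A)\cdot1$ for all
$A\in M_n(K)^d$, where $\gamma$ is a polynomial function. By 1.1(e), we
must show that $\gamma$ is constant. We may assume that $c$ has no
constant term.

Suppose $P(n,1)\in\mathcal V$, and fix $A$. For columns $w_1,\dots,w_d$,
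the matrices
$$
\begin{pmatrix}A_s&w_s\\0&0\end{pmatrix},\qquad s=1,\dots,d,
$$
make $K^{n+1}$ an $F$-module with the submodule $K^n$. This submodule is a
direct summand only if $w_s=A_sw$ for some $w$ and all $s$. Since $dn>n$,
we can choose the $w_s$ so that it is not a summand. The element $c$ acts
as a module endomorphism which maps $K^{n+1}$ into $K^n$ and equals
$\gamma(A)$ on $K^n$. Therefore $\gamma(A)=0$. The case of $P(1,n)$ is
obtained by transposition.

Suppose $M_n(G)\in\mathcal V$. Put $Y_s=A_s+e_1B_s+e_2C_s$, where
$A,B,C\in M_n(K)^d$. Let $\gamma'$ be the differential of $\gamma$ at $A$.
Since $G/(e_1e_2)$ is commutative,
$$
c(Y)=\bigl(\gamma(A)+e_1\gamma'(B)+e_2\gamma'(C)\bigr)\cdot1+e_1e_2M
$$
for some $M\in M_n(K)$. The equation $[c(Y),Y_s]=0$ becomes
$$
2\gamma'(B)C_s-2\gamma'(C)B_s+[M,A_s]=0 .
$$
Taking traces, we get $\gamma'(B)\tr C_s=\gamma'(C)\tr B_s$ for all $B$,
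$C$ and $s$. Take $C=(1,0,\dots,0)$. The equation for $s=2$ gives
$\gamma'(C)=0$. The equation for $s=1$ then gives $\gamma'(B)=0$ for all
$B$. So $\gamma$ is constant. \qed

\ssec{4.5. Proof of Theorem B: $(i)$ implies $(ii)$}
Suppose $\mathcal V$ contains none of the three algebras. By 1.1(d),
$U_d(\mathcal V)$ has the same identities as a finite dimensional algebra
$B$ over a field $K'\supset K$. We may take $K'$ algebraically closed. By
1.1(c), adjoining a unit does not change these identities, so we may take
$B$ unital. Write the Wedderburn--Malcev decomposition
$$
B=M_{n_1}(K')\oplus\dots\oplus M_{n_r}(K')\oplus I,
$$
where $I$ is the radical, and let $\varepsilon_i$ be the unit of the $i$-th
summand. Since $B\in\mathcal V$, all $n_i\le n$.

Let $n_i=n$. We claim that $\varepsilon_i$ is central. The algebra $B$ is
generated by its semisimple part and a bimodule complement of $I^2$ in
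$I$. So, if $\varepsilon_i$ is not central, then
$\varepsilon_i(I/I^2)\varepsilon_j$ or $\varepsilon_j(I/I^2)\varepsilon_i$
is nonzero for some $j\ne i$. A simple sub-bimodule of it, together with
the $i$-th and $j$-th summands, forms a block triangular subalgebra of
$B/I^2$. This subalgebra contains $P(n,1)$ or $P(1,n)$, a contradiction.

Thus $\varepsilon_iB=M_n(C)$ is a direct factor of $B$, for some unital
algebra $C$. We claim that $C$ is commutative. Otherwise all its nonzero
proper multilinear identities have degree at least $3$. Such polynomials
vanish on $G$, because $G$ is the sum of $K$ and an ideal whose cube is
zero. By 1.1(c), $G$ then satisfies all identities of $C$. An identity of
$M_n(C)$ amounts, entry by entry, to a set of identities of $C$. Hence
$M_n(G)\in\mathcal V$, a contradiction.

So $B=B'\times B''$, where $B'$ is an algebra of $n\times n$ matrices over
a commutative ring, and all simple quotients of $B''$ have size less than
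$n$. Choose a central polynomial $c(x_1,x_2)$ of $M_n(K)$ which has no
constant term and is not an identity \cite{F}; for $n=1$ take $c=x_1$. It
vanishes on smaller matrix algebras, since they embed as corners of
$M_n$. Its values on $B''$ therefore lie in the radical, and some power
$c^k$ vanishes on $B''$.

The polynomial $c^k$ is then central on $B$, and hence in
$U_d(\mathcal V)$. It is not constant on $M_n(K)$, so $(i)$ fails. \qed

\section*{\S5. Examples}

\ssec{5.1}
For $R=E$ we have $\nu=d$. If $d$ is odd, the element
$[x_1,x_2]\cdots[x_{d-2},x_{d-1}]x_d$ lies in $Z$ but is not a central
polynomial of $E$.

For $M_2(E)$ we have $\nu=4d-3$, so $Z$ contains non-scalar matrices for
every $d\ge2$. For $M_3(E)$ we have $\nu=9d-8$. The center of the algebra
of two generic matrices consists of scalar matrices, while that of three
generic matrices does not.

\ssec{5.2}
Let $R=M_{1,1}$, and let $\theta_s$ and $\theta'_s$ be the upper and lower
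odd entries of $X_s$. Then
$$
[X_1,X_s]^2=-(t_1-t_2)^2\,\theta_s\theta_s'\,\diag(1,-1).
$$
So $x_1[x_1,x_2]^2\cdots[x_1,x_d]^2$ is a non-scalar central element for
every $d\ge2$. The nilpotency indices of $N$ and $J$ are $d$ and $2d-1$.

\ssec{5.3}
The case treated in \cite{KM} is the only one with $R\ne E$ in which $N$
is an ideal of $U$. Indeed, if $N$ is an ideal, then
$c[X_1,X_s]=[cX_1,X_s]=0$ for all $c\in N$. Apply this to a nonzero scalar
$c$ from \S3. If $n\ge2$ or $a\ge2$, this is impossible, since the entry
$(1,2)$ of $[X_1,X_2]$ has nonzero body. For $M_{1,1}$ it forces the
entries of $c_P$ to lie in $\Lambda^\nu$, so $\nu=2$ and $d=2$.

\ssec{5.4}
In the definition of $M_{a,b}$, replace $E$ by the Grassmann algebra on
$r$ generators. The identities in $d$ variables stay the same if and only
if $r\ge2(d-1)ab$. For $r\ge\nu$ the specializations used in Lemma 1.2
still separate the elements of $\Lambda$. For $r<\nu$ the nonzero elements
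of $J^\nu$ become identities.

\section*{\S6. Conclusion}

For both series, Lemma 4.1 shows that a central element differs from an
even scalar matrix only in the top degree $\nu$ in the odd parameters. For
$M_{a,b}$ the top form may be placed on the two diagonal blocks with
different coefficients. For $M_n(E)$ it gives something new only when it
is odd, and this is the source of the parity condition in Theorem A.

We have not determined the Hilbert series of $Z$. The proofs of Theorem B
and of the decomposition $Z=K\oplus N$ use characteristic zero, and we
make no claim about positive characteristic.

\end{document}
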